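\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
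\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Cdot}{\boldsymbol{\cdot}}
\newcommand{\Cf}{C_\mathrm{fund}}
\newcommand{\Cbar}{\overline{C}_\mathrm{fund}}
\newcommand{\Wext}{W_\mathrm{ext}}
\newcommand{\Waff}{W_\mathrm{aff}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\title[Independence of the characteristic for tensor products]{Independence of the characteristic\\for tensor products of representations\\of simple algebraic groups}
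\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a simply connected simple algebraic group in characteristic $\ell$.
We construct a finite list of bifunctors on the extended principal block of $\G$, defined in characteristic zero and depending only on the root system, such that for all large $\ell$, every block component of the tensor product becomes a direct sum of members of the list after translation.
It follows that the indecomposable direct summands of tensor products of restricted simple $\G$-modules are obtained by translation from finitely many modules defined in characteristic zero, and that their composition lengths are bounded independently of $\ell$.
This applies to singular as well as regular summands.
The same results hold for restriction along any homomorphism of split simply connected semisimple groups over $\Q$.
\end{abstract}

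\maketitle

\section*{Introduction}

The blocks of a simple algebraic group in characteristic $\ell$ admit a uniform description for all large primes $\ell$.
The basic result of this kind is due to H.H.\ Andersen, J.C.\ Jantzen and W.\ Soergel \cite{AJS}: the principal block of the first Frobenius kernel is Morita equivalent to the reduction modulo $\ell$ of a single algebra defined in characteristic zero.
Tensor products do not visibly share this uniformity.
Already for $\SL_3$, the part of a tensor product of two restricted simple modules that lies in one linkage class can have arbitrarily large composition length as $\ell$ grows.
We show that this growth is confined to multiplicities.
The indecomposable summands themselves come from a finite list that does not depend on $\ell$, and the decomposition already exists at the level of functors.
\medskip

Let $\G$ be a simply connected simple algebraic group over an algebraically closed field $\kk$ of characteristic $\ell$, larger than the Coxeter number.
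We use the notation of \cite{GruberLinkage}.
Thus $\Phi$ is the root system, $X$ is the weight lattice, $\Cf$ is the fundamental alcove and $\Omega$ is its stabilizer in the extended affine Weyl group $\Wext$.
For $\lambda \in \Cbar \cap X$, let $\Rep_{\Omega\Cdot\lambda}(\G)$ be the sum of the linkage classes $\Rep_{\omega\Cdot\lambda}(\G)$ with $\omega \in \Omega$, let $\pr_{\Omega\Cdot\lambda}$ be the projection onto it, and let $T_0^\lambda$ and $T_\lambda^0$ be the translation functors between $\Rep_{\Omega\Cdot0}(\G)$ and $\Rep_{\Omega\Cdot\lambda}(\G)$.

By Steinberg's tensor product theorem, every tensor product of two simple $\G$-modules is a direct sum of twisted tensor products of indecomposable summands of the modules $L(\lambda) \otimes L(\mu)$ with $\lambda$ and $\mu$ restricted.
These summands were determined by S.\ Doty and A.\ Henke \cite{DH} for $\SL_2$ and by C.\ Bowman, S.\ Doty and S.\ Martin \cite{BDM1,BDM2} for $\SL_3$.
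In both cases, the calculation produces a list that is uniform in $\ell$.
For arbitrary $\G$, J.\ Gruber \cite{GruberLinkage} defined a tensor ideal of \emph{singular} modules.
Writing $M_\reg$ for the sum of the non-singular indecomposable summands of $M$, he proved that
\begin{equation} \label{eq:Gruber}
\big( T_0^\lambda M \otimes T_0^\mu N \big)_\reg \cong \bigoplus_{\nu \in \Cf \cap X} T_0^\nu ( M \otimes N )_\reg^{\oplus c_{\lambda,\mu}^\nu}
\end{equation}
for $M$ and $N$ in $\Rep_0(\G)$ and $\lambda,\mu \in \Cf \cap X$, where the $c_{\lambda,\mu}^\nu$ are the Verlinde coefficients.
This formula removes the dependence on $\lambda$ and $\mu$ from the regular summands, for one prime at a time.
It gives no information about the singular summands, and it does not compare different primes.
Our results address both points.

To compare primes, we need an integral form of the extended principal block.
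By a \emph{number ring} we mean a ring $R \subseteq \Qbar$ obtained from the ring of integers of a number field by inverting a positive integer.
A \emph{point} of $R$ is a homomorphism from $R$ to an algebraically closed field $\kk$ of positive characteristic; such a homomorphism exists as soon as the characteristic of $\kk$ is large enough.
The work of R.\ Bezrukavnikov and I.\ Mirkovi\'c \cite{BM} provides an $R$-algebra $\bar A$ of finite rank with an action of $\G_R$, depending only on $\Phi$, such that for every point, $\Rep_{\Omega\Cdot0}(\G)$ is equivalent to the category of equivariant $\bar A_\kk$-modules (see Section \ref{sec:integral}).
Let $\Mod_R(\G)$ be the category of equivariant $\bar A$-modules that are finitely generated and projective over $R$.
For an object $\sM$ of this category, we write $\sM(\kk)$ for the $\G$-module that corresponds to $\sM \otimes_R \kk$.
We say that a bifunctor on $\Rep_{\Omega\Cdot0}(\G)$ is \emph{defined over $R$} if it is obtained by base change from
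\[ (\sM,\sN) \longmapsto \sB \otimes_{\bar A \otimes \bar A} ( \sM \otimes \sN ) , \]
where $\sB$ is an equivariant $(\bar A,\bar A \otimes \bar A)$-bimodule that is finitely generated and projective on the right.
Such a bifunctor is exact in both variables.

\begin{TheoremAlph} \label{thm:A}
There are a number ring $R$ and finitely many bifunctors $\star_0,\ldots,\star_r$ defined over $R$, depending only on $\Phi$, with the following property.
For every point $R \to \kk$ and all $\lambda,\mu,\nu \in \Cbar \cap X$, there are integers $m_0,\ldots,m_r \geq 0$ and an isomorphism
\[ T_\nu^0 \, \pr_{\Omega\Cdot\nu}\big( T_0^\lambda M \otimes T_0^\mu N \big) \cong \bigoplus_{i=0}^r ( M \star_i N )^{\oplus m_i} , \]
natural in the $\G$-modules $M$ and $N$ in $\Rep_{\Omega\Cdot0}(\G)$.
\end{TheoremAlph}

There is no bound on the weights of $M$ and $N$, and no summand is discarded.
If $\lambda$, $\mu$ and $\nu$ are $\ell$-regular then the three translation functors are equivalences, so all dependence of this component of the tensor product on $\ell$, $\lambda$, $\mu$ and $\nu$ is contained in the integers $m_i$.
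For simple modules, we obtain the following result.

\begin{TheoremAlph} \label{thm:B}
There are a number ring $R$ and finitely many objects $\sN_1,\ldots,\sN_s$ of $\Mod_R(\G)$, depending only on $\Phi$, such that the following holds for every point $R \to \kk$.
Let $M$ be an indecomposable direct summand of a tensor product of two restricted simple $\G$-modules, in the linkage class of $\nu \in \Cbar \cap X$.
Then $M$ is a direct summand of $T_0^\nu \sN_j(\kk)$ for some $j$, and $M \cong T_0^\nu \sN_j(\kk)$ if $\nu$ is $\ell$-regular.
In particular, the composition length of $M$ is bounded by a constant that depends only on $\Phi$.
\end{TheoremAlph}

We are not aware of an earlier bound of this kind for general $\Phi$, even for the regular summands.
For these, our methods give independence of $\ell$ for the whole decomposition, including the multiplicities.

\begin{TheoremAlph} \label{thm:C}
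Let $x,y \in \Waff^+$.
There are a number ring $R$ and an object $\sN_{x,y}$ of $\Mod_R(\G)$ such that
\[ \big( L(x\Cdot\lambda) \otimes L(y\Cdot\mu) \big)_\reg \cong \bigoplus_{\nu \in \Cf \cap X} T_0^\nu \, \sN_{x,y}(\kk)^{\oplus c_{\lambda,\mu}^\nu} \]
for every point $R \to \kk$ and all $\lambda,\mu \in \Cf \cap X$.
The same holds with Weyl modules or induced modules in place of either simple module.
\end{TheoremAlph}

In particular, the generic direct summands of \cite{GruberGeneric}, which were computed there in types $\mathrm{A}_1$ and $\mathrm{A}_2$, are independent of $\ell$ for large $\ell$ in every type.

The tensor product is restriction along the diagonal $\G \to \G \times \G$.
We prove Theorems \ref{thm:A} and \ref{thm:B} for restriction along an arbitrary homomorphism $\HH \to \G$ of split simply connected semisimple groups over $\Q$ (Theorem \ref{thm:main} and Corollary \ref{cor:modules}), so they also apply to modular branching rules and to tensor products with more than two factors.
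As in \cite{AJS}, the finite set of excluded primes is not explicit.
We do not determine the multiplicities $m_i$ in general, and we do not treat quantum groups.
\medskip

The idea of the proof is to characterize the summands of a restriction functor by a property that makes sense independently of $\ell$.
Like the projective functors of J.\ Bernstein and S.\ Gelfand \cite{BG}, these summands are given by bimodules.
We use equivariant projective modules over a completion $\hat U$ of the enveloping algebra, and call them \emph{tilting kernels} if the associated functor preserves tilting modules.
For $\HH = \G$, completed Harish-Chandra bimodules have been related to Soergel bimodules by R.\ Bezrukavnikov and S.\ Riche \cite{BR} and by I.\ Losev \cite{Losev}.
We have no such combinatorial model for general $\HH$.
Instead, we observe that twisting the bimodule $\kk[\G]$ by a formal Gaussian $e^{tq}$ deforms it, near the identity, into $\hat U$.
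(The effect of an exponential twist on the $p$-curvature is well known; see for instance \cite{OV}.)
A semicontinuity argument then shows that there are no extensions between tilting kernels, and that the tilting kernels we need are detected by modules whose weights lie in a bounded number of alcoves.
These modules have integral forms, and their resolutions by tilting kernels can be lifted from one prime to characteristic zero and then reduced modulo almost all other primes.

Section \ref{sec:preliminaries} contains notation and two lemmas from invariant theory.
Tilting kernels are introduced in Section \ref{sec:kernels}, and the deformation argument is carried out in Section \ref{sec:deformation}.
In Section \ref{sec:integral}, we construct integral forms of the categories and modules involved, and in Section \ref{sec:resolutions} we do the same for resolutions.
The theorems above are proved in Section \ref{sec:main}, and Section \ref{sec:examples} gives examples.

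\section{Preliminaries} \label{sec:preliminaries}

\subsection{Groups and modules}

From now on, $\G$ and $\HH$ are split simply connected semisimple group schemes over $\Z$, with Lie algebras $\g$ and $\h$, and $\phi \colon \HH \to \G$ is a homomorphism defined over $\Z[1/n_0]$ for some $n_0 \geq 1$.
We use the same letters after a change of base, and we write $\phi^*$ for restriction along $\phi$.
Notation is introduced for $\G$ and used for both groups, with a subscript where necessary.

Let $\T \subseteq \B$ be a split maximal torus and the Borel subgroup of the negative roots.
For $\lambda \in X$, put $\abs{\lambda} = \sum_{\alpha \in \Phi^+} (\lambda,\alpha^\vee)$, and let $\lambda^+ \in X^+$ be the dominant weight conjugate to $\lambda$ under the finite Weyl group.
The letter $\kk$ always denotes an algebraically closed field of characteristic $\ell>0$ not dividing $n_0$.
Over $\kk$, we have the simple, Weyl, induced and tilting modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$, the Steinberg module $\St$, the Frobenius kernel $\G_1$ and the Frobenius twist $M \mapsto M^{[1]}$.

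We use the following facts freely; see Chapters II.4 and II.E and Proposition II.3.19 in \cite{Jantzen}.
A finite-dimensional module $M$ has a good filtration if and only if $\Ext^1_\G(\Delta(\lambda),M)=0$ for all $\lambda \in X^+$, if and only if it has a finite left resolution by tilting modules, or by modules with a good filtration.
In that case $H^i(\G,M)=0$ for $i>0$, the dimension of $M^\G$ is determined by the character of $M$, and $\St \otimes M^{[1]}$ has a good filtration.
Tensor products of modules with a good filtration have a good filtration \cite{Mathieu}.

We enlarge $n_0$ so that the following holds over every $\kk$:
\begin{equation} \label{eq:assumption}
\begin{minipage}{0.85\textwidth}
We have $\ell > \dim\g + \dim\h$, the Killing forms of $\g$ and $\h$ are non-degenerate, $\g$ is a tilting $\G$-module, and $\phi^*$ sends tilting modules to tilting modules.
\end{minipage}
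\end{equation}
For the last condition, note that a fixed representation over $\Z[1/n_0]$ is tilting modulo all large primes, by the linkage principle.
This applies to the fundamental Weyl modules of $\G$ and to their restrictions, and every $T(\lambda)$ is a summand of a tensor product of fundamental tilting modules.
The same argument shows that the weights $\eta$ of $\phi^* T(\lambda)$ satisfy $\abs{\eta} \leq c_\phi \abs{\lambda}$, for a constant $c_\phi$ independent of $\ell$ and $\lambda$.

If $V$ is a tilting module with $\dim V < \ell$ then the exterior powers of $V$ are tilting.
By the Koszul complex and induction on the degree, the symmetric powers of $V$ then have good filtrations.
This applies to $V = \g$.

\subsection{Linkage and translation}

Let $\Wext^+$ be the set of $x \in \Wext$ such that $x \Cdot 0$ is dominant, and let $\Waff^+$ be its intersection with the affine Weyl group.
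We call $x$ \emph{restricted} if $x\Cdot0$ is an $\ell$-restricted weight.
These notions do not depend on $\ell$, and every element of $\Wext^+$ is uniquely of the form $t_\gamma x$ with $x$ restricted and $\gamma \in X^+$.
For $\lambda \in \Cbar \cap X$, we consider the functors
\[ T_0^\lambda = \pr_{\Omega\Cdot\lambda}\big( T(\lambda^+) \otimes - \big) \qquad \text{and} \qquad T_\lambda^0 = \pr_{\Omega\Cdot0}\big( T(\lambda^+)^* \otimes - \big) \]
between $\Rep_{\Omega\Cdot0}(\G)$ and $\Rep_{\Omega\Cdot\lambda}(\G)$.
Since the weights $\omega\Cdot\lambda$ for $\omega \in \Omega$ are pairwise incongruent modulo $\Z\Phi$, these are the direct sums of the usual translation functors between $\omega\Cdot0$ and $\omega\Cdot\lambda$.
By Chapter II.7 in \cite{Jantzen}, they are quasi-inverse equivalences if $\lambda \in \Cf$.
For any $\lambda$ and $x \in \Wext^+$, we have $T_0^\lambda \nabla(x\Cdot0) \cong \nabla(x\Cdot\lambda)$ if $x\Cdot\lambda$ is dominant.
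The module $T_0^\lambda L(x\Cdot0)$ is $L(x\Cdot\lambda)$ if $x\Cdot\lambda$ lies in the upper closure of $x\Cdot\Cf$, and it is zero otherwise.

\subsection{Reduction modulo primes}

All number rings are assumed to contain $1/n_0$.
To \emph{enlarge} $R$ is to replace it by a number ring that contains it.
Finitely many modules, homomorphisms and direct sum decompositions over $\Qbar$ are defined over $R$ after an enlargement.
After a further enlargement, the $\Hom$-spaces between finitely many modules of finite rank commute with base change, so that modules that are indecomposable over $\Qbar$ stay indecomposable at every point.
We also speak of points of an arbitrary finitely generated integral domain $R' \supseteq \Z[1/n_0]$.
To \emph{localize} $R'$ is to invert one non-zero element.

\begin{Lemma} \label{lem:spreading}
Let $V$ be an $\HH$-module over $R'$ that is finitely generated and projective over $R'$, and let $M$ be a finitely generated graded $\HH$-equivariant $S(V)$-module.
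After localizing $R'$, the module $M$ is flat over $R'$ and $M_\kk$ has a good filtration for every point $R' \to \kk$.
\end{Lemma}
\begin{proof}
Over the field of fractions of $R'$, the module $M$ has a finite equivariant graded resolution by modules $S(V) \otimes V_j$ with $V_j$ finite-dimensional.
After localizing, this resolution is defined and exact over $R'$, the module $M$ is flat, and at every point, $V_\kk$ and the $V_{j,\kk}$ are tilting and $\ell > \dim V_\kk$.
Then $M_\kk$ has a finite left resolution by modules with a good filtration.
\end{proof}

\subsection{The coordinate algebra}

Let $\OO = \kk[\G]$, and let $\OO' \subseteq \OO$ be the subalgebra of $\ell$-th powers.
We make $\OO$ a bimodule over the enveloping algebra of $\g$.
For a matrix coefficient $f(g) = \varphi(gv)$ and $\xi \in \g$, the actions are given by
\[ (\xi f)(g) = \varphi(g \xi v) \qquad \text{and} \qquad (f \xi)(g) = \varphi(\xi g v) . \]
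Both are $\OO'$-linear.
The group $\HH$ acts on $\OO$ by conjugation through $\phi$.
Let $\OO_{\leq n}$ be the largest submodule of $\OO$ under right translation whose weights satisfy $\abs{\lambda} \leq n$.
It is a finite-dimensional $\G \times \G$-submodule, which has a filtration with quotients
\begin{equation} \label{eq:PeterWeyl}
\nabla(\lambda) \otimes \Delta(\lambda)^* \qquad \text{for } \lambda \in X^+ \text{ with } \abs{\lambda} \leq n ,
\end{equation}
and it is obtained by base change from a submodule of $\Z[\G]$; see Proposition II.4.20 and Chapters II.A and II.B in \cite{Jantzen}.
We have $\OO_{\leq m} \OO_{\leq n} \subseteq \OO_{\leq m+n}$.
By \eqref{eq:assumption}, the $\HH$-modules $\OO_{\leq n}$ and $\OO$ have good filtrations.

\begin{Lemma} \label{lem:generation}
For every integer $a \geq 1$, there is an integer $c$, independent of $\kk$, with the following property.
If $M$ is a finite-dimensional $\HH$-module with a good filtration whose weights satisfy $\abs{\eta} \leq a\ell$ then $(M \otimes \OO)^\HH$ is generated as an $(\OO')^\HH$-module by $(M \otimes \OO_{\leq c\ell})^\HH$.
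\end{Lemma}
\begin{proof}
The functors $(- \otimes \OO)^\HH$ and $(- \otimes \OO_{\leq n})^\HH$ are exact on modules with a good filtration, so we may assume that $M = \nabla(\eta)$.
Consider the graded algebra $I = \bigoplus_{\eta} ( \nabla(\eta) \otimes \OO )^\HH$, where $\eta$ runs over the dominant weights of $\HH$.
The corresponding algebra over $\Z[1/n_0]$ is the ring of invariants of a finitely generated algebra, so it is finitely generated by \cite[Theorem 2]{Seshadri}.
Its base change to $\kk$ is $I$, because the modules $\nabla(\eta) \otimes \OO_{\leq n}$ have no higher cohomology at any prime not dividing $n_0$.
Thus $I$ has generators $f_j \in \nabla(\eta_j) \otimes \OO_{\leq d}$, for $1 \leq j \leq m$, with $m$ and $d$ independent of $\kk$.

In a monomial of degree $\eta$, every generator with $\eta_j \neq 0$ has exponent at most $\abs{\eta} \leq a\ell$.
If $\eta_j = 0$ then $f_j^\ell \in (\OO')^\HH$, so we only need exponents less than $\ell$.
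Hence $c = amd$ has the required property.
\end{proof}

We also need the following consequence of a theorem of A.\ Touz\'e and W.\ van der Kallen \cite{TvdK}.
\begin{equation} \label{eq:CFG}
\begin{minipage}{0.85\textwidth}
If $\HH$ acts on a finitely generated commutative $\kk$-algebra $\mathcal{R}$ and $C$ is a bounded complex of finitely generated equivariant $\mathcal{R}$-modules then every $H^i(\HH,C)$ is a noetherian $\mathcal{R}^\HH$-module.
\end{minipage}
\end{equation}
Here and below, the cohomology of $\HH$ with coefficients in a complex is hypercohomology.

\section{Tilting kernels} \label{sec:kernels}

In this section and the next, we work over a fixed field $\kk$.
Let $U = U(\g)$, let $Z \cong S(\g)^{[1]}$ be the central subalgebra generated by the elements $\xi^\ell - \xi^{[\ell]}$, and let $\m \subseteq Z$ be the ideal that they generate.
We write $\hat Z$ and $\hat U$ for the $\m$-adic completions.
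The Harish-Chandra center provides $\G$-invariant central idempotents $\epsilon_\lambda \in \hat U$, indexed by the $\Omega$-orbits in $\Cbar \cap X$, whose sum is $1$ and which act on $\G$-modules as the projections $\pr_{\Omega\Cdot\lambda}$.

Consider the finite-dimensional right $U$-modules $N$ that are annihilated by a power of $\m$ and carry a rational $\HH$-action for which $N \otimes U \to N$ is equivariant.
Let $\CC$ be the abelian category of inverse limits of such modules, with continuous homomorphisms.
If $\partial_\xi$ denotes the differential of the $\HH$-action on $N$ then the formula
\begin{equation} \label{eq:leftaction}
\xi \cdot n = \partial_\xi(n) + n \cdot \phi(\xi) \qquad \text{for } \xi \in \h
\end{equation}
defines a left action of $\h$ that commutes with $U$.
Under this action, $\xi^\ell - \xi^{[\ell]}$ acts through its image in $Z$.
Thus $N$ is a bimodule over $\hat U_\HH$ and $\hat U$, and $\CC$ is the direct sum of its subcategories $\epsilon_\nu \CC \epsilon_\lambda$.

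\begin{Definition}
A \emph{kernel} is an object $K$ of $\CC$ that is finitely generated and projective over $\hat U$.
It defines an exact functor
\[ F_K = K \otimes_{\hat U} - \colon \Rep(\G) \longrightarrow \Rep(\HH) . \]
We call $K$ a \emph{tilting kernel} if $F_K$ sends tilting modules to tilting modules.
\end{Definition}

The functor $F_K$ depends only on $K/\m K$.
By considering tilting resolutions, we see that $K$ is a tilting kernel if and only if $F_K$ preserves both good filtrations and Weyl filtrations.
For a tilting $\HH$-module $T$, the kernel $T \otimes \hat U$ has functor $T \otimes \phi^*(-)$, so it is a tilting kernel, and so are its direct summands.

For an $\HH$-module $M'$ and a $\G$-module $M$, we consider the object
\[ Y(M',M) = M' \otimes M^* \]
of $\CC$, on which $U$ acts through $M^*$ and $\HH$ acts diagonally.
For a weight $\nu \in \Cbar \cap X$ of $\HH$ and an object $N = \epsilon_0 N$ of $\CC$, we put $T_0^\nu N = \epsilon_\nu ( T(\nu^+) \otimes N )$.
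This operation is exact, it preserves tilting kernels, and it satisfies
\begin{equation} \label{eq:translatekernel}
F_{T_0^\nu K} \cong T_0^\nu \circ F_K \qquad \text{and} \qquad T_0^\nu \, Y(M',M) \cong Y( T_0^\nu M' , M ) .
\end{equation}

For an inverse limit $V = \varprojlim V_\alpha$ of finite-dimensional $\HH$-modules, let $H^i(\HH,V) = \varprojlim H^i(\HH,V_\alpha)$.
The groups $H^i(\HH,V_\alpha)$ are finite-dimensional, so there are the usual long exact sequences, and $H^i(\HH,V)$ is the $i$-th extension group of $\kk$ by $V$ in the category of such inverse limits.
For a kernel $K$, the exact functor $\Hom_{\hat U}(K,-)$ from $\CC$ to that category has an exact left adjoint, given by the completed tensor product with $K$.
Therefore
\begin{equation} \label{eq:Ext}
\Ext^i_\CC(K,N) \cong H^i\big( \HH , \Hom_{\hat U}(K,N) \big) .
\end{equation}

\begin{Lemma} \label{lem:resolution}
Suppose that $M'$ has a good filtration and that $M$ has a Weyl filtration.
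\begin{enumerate}
\item We have $\Ext^i_\CC\big( K , Y(M',M) \big) = 0$ for all tilting kernels $K$ and all $i>0$.
\item The object $Y(M',M)$ has a finite left resolution by tilting kernels.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $\HH$-module $\Hom_{\hat U}( K , Y(M',M) ) \cong M' \otimes F_K(M)^*$ has a good filtration, so (1) follows from \eqref{eq:Ext}.

Finite tilting resolutions of $M'$ and $M^*$ give a finite left resolution of $Y(M',M)$ by direct sums of objects $Y(T',T)$, with $T'$ and $T$ tilting.
Every finite-dimensional object $N$ of $\CC$ has a functorial resolution with terms $( N \otimes \Lambda^j \g ) \otimes \hat U$, namely the completion of its Chevalley--Eilenberg resolution.
For $N = Y(T',T)$, these terms are tilting kernels by \eqref{eq:assumption}.
The total complex of the resulting double complex proves (2).
\end{proof}

\section{A deformation of the coordinate algebra} \label{sec:deformation}

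Let $q \in \OO$ be the character of the adjoint representation.
As $q$ is invariant under conjugation, we have $\xi q = q \xi$ for $\xi \in \g$.
Let $t$ be an indeterminate, and let $\OO_t$ be the space $\OO[t]$ with the operators
\[ \xi * f = \xi f + t \, (\xi q) f \qquad \text{and} \qquad f * \xi = f \xi + t \, (q \xi) f . \]
These are the actions of the invariant vector fields through the flat connection $d + t \, dq$, so they make $\OO_t$ a $U$-bimodule.
They are linear over $\OO'[t]$ and equivariant for conjugation.
For a derivation $\partial$ and a function $b$, Jacobson's formula reads $(\partial + b)^\ell = \partial^\ell + b^\ell + \partial^{\ell-1}(b)$.
With $b = t \, \partial(q)$, it shows that
\begin{equation} \label{eq:pcurvature}
\xi^\ell - \xi^{[\ell]} \text{ acts on } \OO_t \text{, from either side, as multiplication by } t^\ell (\xi q)^\ell .
\end{equation}
Let $\n \subseteq \OO'$ be the ideal of functions that vanish at the identity.
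Since $(\xi q)(1) = \mathrm{tr}(\mathrm{ad}\,\xi) = 0$, the bimodule $\OO_t / \n^n \OO_t$ is annihilated by $\m^n$.

\begin{Lemma} \label{lem:Gaussian}
For every $n \geq 1$, the map $u \mapsto u * 1$ induces an $\HH$-equivariant isomorphism of bimodules
\[ ( U / \m^n U ) \otimes_\kk \kk(t) \longrightarrow ( \OO_t / \n^n \OO_t ) \otimes_{\kk[t]} \kk(t) . \]
\end{Lemma}
\begin{proof}
The element $1$ is invariant and satisfies $\xi * 1 = 1 * \xi$, so the map is an equivariant homomorphism of bimodules.
Choose a basis $(\xi_i)$ of $\g$ and put $y_i = \xi_i q$.
The matrix with entries $(\xi_j y_i)(1)$ is the Gram matrix of the Killing form, so the $y_i$ are local coordinates at the identity.
Hence the $y_i^\ell$ are local coordinates of $\OO'$ at $\n$, and \eqref{eq:pcurvature} identifies $(Z/\m^n) \otimes \kk(t)$ with $(\OO'/\n^n) \otimes \kk(t)$.
Both bimodules are free of rank $\ell^{\dim\g}$ over this local ring, so it suffices to treat the case $n=1$.

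The monomials $\xi^a$ and $y^a$ with $0 \leq a_i < \ell$ are bases of $U/\m U$ and $\OO/\n\OO$, respectively.
As a polynomial in $t$, the element $\xi^a * 1$ has degree $\sum_i a_i$ and leading coefficient $y^a$.
The determinant of our map in these bases is therefore a monic polynomial in $t$.
\end{proof}

For a kernel $K$, we write $K^\vee = \Hom_{\hat U}(K,\hat U)$.
This is a finitely generated projective left $\hat U$-module with a compatible $\HH$-action.

\begin{Proposition} \label{prop:comparison}
Let $K$ and $K'$ be bounded complexes of kernels and let $i \in \Z$.
If
\[ H^i\big( \HH , K' \otimes_{\hat U} \OO \otimes_{\hat U} K^\vee \big) = 0 \]
then $H^i\big( \HH , \Hom_{\hat U}(K,K') \big) = 0$.
\end{Proposition}
\begin{proof}
We abbreviate $H^j(\HH,-)$ to $\mathsf{H}^j(-)$, and we put
\[ C = K' \otimes_{\hat U} \OO \otimes_{\hat U} K^\vee \qquad \text{and} \qquad C_n = K' \otimes_{\hat U} ( \OO_t / \n^n \OO_t ) \otimes_{\hat U} K^\vee . \]
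The terms of $C$ are finitely generated over $\OO'$, and those of $C_n$ are finitely generated and projective over $(\OO'/\n^n)[t]$.
We have $C_{n+1} / \n^n C_{n+1} = C_n$ and $C_n / t C_n = C / \n^n C$, and Lemma \ref{lem:Gaussian} gives compatible isomorphisms
\begin{equation} \label{eq:genericfibre}
C_n \otimes_{\kk[t]} \kk(t) \cong \big( \Hom_{\hat U}(K,K') \otimes_{\hat Z} Z / \m^n \big) \otimes_\kk \kk(t) .
\end{equation}
Let $\mathcal{R} = \bigoplus_{n \geq 0} \n^n$ be the Rees algebra, and put $\n^n = \OO'$ for $n \leq 0$.
The first two steps below follow the proof of the theorem on formal functions \cite[Section 4.1]{EGA}, with \eqref{eq:CFG} in place of the finiteness theorem for proper morphisms.

\emph{Step 1. There is an integer $d$ such that the map $\mathsf{H}^i( C / \n^{n+d} C ) \to \mathsf{H}^i( C / \n^n C )$ is zero for all $n$.}
The sum $\bigoplus_n \mathsf{H}^i( C / \n^n C )$ is a graded $\mathcal{R}^\HH$-module, where $b \in (\n^s)^\HH$ acts through the maps $C/\n^n C \to C/\n^{n+s} C$ given by multiplication.
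As $\mathsf{H}^i(C)=0$, this module embeds into $\mathsf{H}^{i+1}( \bigoplus_n \n^n C )$.
By \eqref{eq:CFG}, it is generated in degrees at most $d$, for some $d$.
An element of degree $n+d$ is thus a sum of products $b \cdot v$, where $v$ has degree $j \leq d$ and $b \in \n^{n+d-j} \subseteq \n^n$.
Such a product vanishes in $\mathsf{H}^i( C / \n^n C )$.

\emph{Step 2. There is an integer $k$ such that the image of $\mathsf{H}^i(C_m) \to \mathsf{H}^i(C_n)$ is the same for all $m \geq n+k$.}
For $s \geq 0$, let $B^s_m \subseteq \mathsf{H}^{i+1}( \n^m C_{m+1} )$ be the image of the connecting homomorphism of
\[ 0 \longrightarrow \n^m C_{m+1} \longrightarrow \n^{m-s} C_{m+1} \longrightarrow \n^{m-s} C_m \longrightarrow 0 . \]
The sums $B^s = \bigoplus_m B^s_m$ form an ascending chain of $\mathcal{R}[t]^\HH$-submodules of $\mathsf{H}^{i+1}( \bigoplus_m \n^m C_{m+1} )$.
The complex $\bigoplus_m \n^m C_{m+1}$ is generated over $\mathcal{R}[t]$ by $C_1$, so by \eqref{eq:CFG}, the chain becomes stationary at some $B^k$.
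The obstruction to lifting a class $v \in \mathsf{H}^i(C_m)$ to $\mathsf{H}^i(C_{m+1})$ lies in $B^m_m \subseteq B^k_m$.
Hence $v$ can be lifted after subtracting a class that comes from $\n^{m-k} C_m$.
For $m \geq n+k$, this does not change the image of $v$ in $\mathsf{H}^i(C_n)$.

\emph{Step 3. Conclusion.}
Let $I_n \subseteq \mathsf{H}^i(C_n)$ be the image from Step 2.
It is a finitely generated $\kk[t]$-module by \eqref{eq:CFG}.
Lift a given $v \in I_n$ to $\mathsf{H}^i(C_{n+k+d})$, and let $v'$ be the image of the lift in $\mathsf{H}^i(C_{n+k})$.
By Step 1, the class $v'$ vanishes in $\mathsf{H}^i( C_{n+k} / t C_{n+k} )$.
As $t$ acts injectively on $C_{n+k}$, it follows that $v'$ is divisible by $t$, whence $v \in t I_n$.
So $I_n = t I_n$, and $I_n$ is a torsion module.
By \eqref{eq:genericfibre}, every $k$-fold transition map in the inverse system that defines $H^i( \HH , \Hom_{\hat U}(K,K') )$ is zero.
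\end{proof}

\begin{Theorem} \label{thm:vanishing}
For tilting kernels $K$ and $K'$, the $\HH$-module $K' \otimes_{\hat U} \OO \otimes_{\hat U} K^\vee$ has a good filtration, and $\Ext^i_\CC(K,K') = 0$ for all $i>0$.
\end{Theorem}
\begin{proof}
The filtration \eqref{eq:PeterWeyl} induces an exhaustive filtration with quotients $F_{K'}(\nabla(\lambda)) \otimes F_K(\Delta(\lambda))^*$, and each of these has a good filtration.
The second claim now follows from Proposition \ref{prop:comparison} and \eqref{eq:Ext}.
\end{proof}

The same deformation allows us to recognize split monomorphisms by testing them on a single finite-dimensional object.

\begin{Proposition} \label{prop:splitting}
Let $T$ be a tilting $\HH$-module, and suppose that $(T^* \otimes T \otimes \OO)^\HH$ is generated over $(\OO')^\HH$ by $(T^* \otimes T \otimes \OO_{\leq n})^\HH$.
Let $K$ be a direct summand of $T \otimes \hat U$, and let $f \colon K \to K'$ be a morphism to a tilting kernel such that every morphism $K \to T \otimes \OO_{\leq n}$ in $\CC$ factors through $f$.
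Then $f$ is a split monomorphism.
\end{Proposition}
\begin{proof}
The $(\OO')^\HH$-module $\Hom_{\hat U}(K,T \otimes \OO)^\HH$ is a quotient of $(T^* \otimes T \otimes \OO)^\HH$, so it is generated by morphisms with values in $T \otimes \OO_{\leq n}$.
Therefore the $\OO'$-linear map
\[ f^* \colon \Hom_{\hat U}( K' , T \otimes \OO ) \longrightarrow \Hom_{\hat U}( K , T \otimes \OO ) \]
is surjective on $\HH$-invariants.
Its source has a good filtration by Theorem \ref{thm:vanishing}.
If we view $f^*$ as a complex in degrees $0$ and $1$, it follows that its first hypercohomology vanishes.
Now apply Proposition \ref{prop:comparison} with $i=1$ to the complex $K \to K'$ in degrees $-1$ and $0$ and to the kernel $T \otimes \hat U$.
We find that
\[ f^* \colon \Hom_\CC( K' , T \otimes \hat U ) \longrightarrow \Hom_\CC( K , T \otimes \hat U ) \]
is surjective.
Hence the split embedding of $K$ into $T \otimes \hat U$ factors through $f$.
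\end{proof}

\section{Integral forms} \label{sec:integral}

\subsection{The noncommutative Grothendieck resolution}

Let $\mathcal{B} = \G/\B$ be the flag variety and let $\tilde\g \to \g^*$ be the Grothendieck resolution.
Over $\kk$, we identify these varieties with their Frobenius twists by means of their $\FF_\ell$-structures, with $\G$ acting on the twists through the Frobenius endomorphism.
This identification is compatible with $\phi$.
Put $\mathfrak{X} = \tilde\g \times_{\g^*} \mathrm{Spec}\,\hat Z$.
The algebra $\UU = \hat U \epsilon_{-\rho}$ is free over $\hat Z$ with $\UU / \m\UU \cong \End_\kk(\St)$, so $\UU \cong \End_{\hat Z}(\widetilde\St)$ for a free $\hat Z$-module $\widetilde\St$.
We use three results from the theory of localization in positive characteristic.

\begin{enumerate}[(L1)]
\item (\cite[Sections 3 and 5]{BMR})
For $\lambda \in X$, the completion $\mathscr{D}_\lambda$ at $\lambda$ of the sheaf of universally twisted crystalline differential operators on $\mathcal{B}$ is an Azumaya algebra on $\mathfrak{X}$.
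We have $\Gamma(\mathscr{D}_0) = \hat U \epsilon_0$ and $\mathscr{D}_{-\rho} = \UU \otimes_{\hat Z} \mathscr{O}_\mathfrak{X}$, and
$\mathscr{D}_{\lambda,-\rho} = \mathscr{O}_\mathcal{B}(\lambda+\rho) \otimes_{\mathscr{O}_\mathcal{B}} \mathscr{D}_{-\rho}$
is an invertible $(\mathscr{D}_\lambda,\mathscr{D}_{-\rho})$-bimodule.
Thus $\mathscr{M}_\lambda = \mathscr{D}_{\lambda,-\rho} \otimes_\UU \widetilde\St$ is a splitting bundle for $\mathscr{D}_\lambda$.
\item (\cite[Sections 5 and 6]{BMR})
The functor $R\Gamma( \mathscr{M}_0 \otimes - )$ is an equivalence between the bounded derived categories of coherent sheaves set-theoretically supported on $\mathcal{B}$ and of finite-dimensional $\hat U \epsilon_0$-modules.
For $\lambda \in \Cf \cap X$, its composition with $T_0^\lambda$ is $R\Gamma( \mathscr{M}_\lambda \otimes - )$.
\item (\cite[Sections 1.5 and 1.6]{BM}; see also \cite[Section 2.2]{Losev})
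There is a $\G \times \mathbb{G}_\mathrm{m}$-equivariant vector bundle $\mathscr{E}$ on $\tilde\g$ over $\Z[1/n_0]$ that is a tilting generator, such that for every $\kk$, the pullback of $\mathscr{E}$ to $\mathfrak{X}$ has the same indecomposable direct summands as $\mathscr{M}_0$.
(The tilting bundle of \cite{BM} is compared with the dual of the splitting bundle; we have dualized it.)
\end{enumerate}

Let $A = \End(\mathscr{E})$.
This is a graded $\G$-algebra, finite over the central subalgebra $S(\g)$, and its formation commutes with base change.
We normalize the grading so that $\g$ has degree $2$.
By (L1) and (L3), the completion $\hat A_\kk = A_\kk \otimes_Z \hat Z$ is Morita equivalent to $\hat U \epsilon_0$ over $\hat Z$, hence free over $\hat Z$.
As $A$ is graded and flat over $\Z[1/n_0]$, it follows that $A$ is projective over $S(\g)$.
We define
\[ \bar A = A / \g A \qquad \text{and} \qquad \cA = A_\HH \otimes_{S(\h)} A_\G^\mathrm{op} . \]
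For a commutative $\Z[1/n_0]$-algebra $R$, let $\Mod_R(\G)$ be the category of $\G$-equivariant $\bar A_R$-modules that are finitely generated and projective over $R$.
Let $\mathsf{C}_\kk$ be the category of inverse limits of finite-dimensional $\HH$-equivariant $\cA_\kk$-modules on which $\g \subseteq S(\g)$ acts nilpotently.
We view $\cA$-modules as $(A_\HH,A_\G)$-bimodules.

\begin{Proposition} \label{prop:Morita}
There are equivalences
\[ \Psi \colon \Mod_\kk(\G) \longrightarrow \Rep_{\Omega\Cdot0}(\G) , \qquad \Psi \colon \Mod_\kk(\HH) \longrightarrow \Rep_{\Omega\Cdot0}(\HH) , \qquad \Psi \colon \mathsf{C}_\kk \longrightarrow \epsilon_0 \CC \epsilon_0 \]
with the following properties.
\begin{enumerate}
\item The third equivalence is $\hat Z$-linear, and $\Psi(\sK)$ is a kernel if and only if $\sK$ is finitely generated and projective over $\hat A_{\G,\kk}$.
In that case $F_{\Psi(\sK)}(\Psi\sM) \cong \Psi( \sK \otimes_{A_\G} \sM )$, naturally in $\sM$.
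\item We have $\Psi( \sM' \otimes \sM^* ) \cong Y( \Psi\sM' , \Psi\sM )$.
\item The first equivalence has analogues that send $\B$-equivariant, $\T$-equivariant and ordinary $\bar A_\kk$-modules to modules over $\G_1\B$, $\G_1\T$ and $\G_1$ on which $\epsilon_0$ acts as the identity.
They commute with restriction, and $\Psi(\sM \otimes V) \cong \Psi(\sM) \otimes V^{[1]}$ for every module $V$ over the respective group.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\mathbb{A} = \UU \otimes_{\hat Z} \hat A_\kk$ and
\[ P = \Gamma\big( \mathfrak{X} , \mathscr{D}_{0,-\rho} \otimes \mathscr{E}^\vee \big) \cong \Hom\big( \widetilde\St \otimes_{\hat Z} \mathscr{E} , \mathscr{M}_0 \big) . \]
By (L1) and (L3), this is an invertible $( \hat U \epsilon_0 , \mathbb{A} )$-bimodule.
The first description does not involve $\widetilde\St$.
It exhibits $P$ as a block of the completion of a finitely generated $\G$-equivariant $Z$-module, so $\G$ acts compatibly on the quotients $P/\m^n P$.
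As $\G$ acts on $\mathscr{E}$ through the Frobenius endomorphism, the differential of this action is
\begin{equation} \label{eq:differential}
p \longmapsto \xi p - p (\xi \otimes 1) \qquad \text{for } \xi \in \g .
\end{equation}
Therefore $P \otimes_\mathbb{A} -$ identifies $\Rep_{\Omega\Cdot0}(\G)$ with the category of finite-dimensional equivariant $\mathbb{A}$-modules on which the differential of the $\G$-action is the action of $\g$ through $\UU$.
Such a module $M$ is annihilated by $\m$, and $M \cong \St \otimes \Hom_{\G_1}(\St,M)$.
Hence
\[ \Psi(\sM) = P \otimes_\mathbb{A} \big( \St \otimes \sM^{[1]} \big) \]
defines an equivalence.
The same argument applies to $\HH$ and to the subgroups in (3).

For the third equivalence, we need a kernel $\Sigma$ with $\Sigma / \m\Sigma \cong Y(\St_\HH,\St_\G)$.
The latter is projective over $U/\m U$, so it lifts to a projective $\hat U$-module $\Sigma$.
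The obstruction to lifting a compatible $\HH$-action from $\Sigma/\m^n\Sigma$ to $\Sigma/\m^{n+1}\Sigma$ is a class in
\[ H^2\big( \HH , \End_U( \Sigma/\m\Sigma ) \otimes \m^n/\m^{n+1} \big) = H^2\big( \HH , \St_\HH^* \otimes \St_\HH \otimes S^n(\g)^{[1]} \big) . \]
This group vanishes because the coefficients have a good filtration, so $\Sigma$ exists.
Through \eqref{eq:leftaction}, it is a module over the matrix algebra $\UU_\HH \otimes_{\hat Z_\HH} \UU_\G^\mathrm{op}$, and reduction modulo $\m$ shows that this algebra is $\End_{\hat Z}(\Sigma)$.
Thus every object $N$ of $\epsilon_{-\rho} \CC \epsilon_{-\rho}$ is canonically isomorphic to $\Sigma \otimes_{\hat Z} N'$, where $N'$ is the space of bimodule homomorphisms $\Sigma \to N$.
By \eqref{eq:leftaction}, the $\HH$-action on $N'$ has differential zero, so it factors through the Frobenius endomorphism.

The objects of $\CC$ are precisely the equivariant bimodules that satisfy \eqref{eq:leftaction}, and by \eqref{eq:differential}, this identity is preserved by tensoring with $P_\HH$, $P_\G$ and their inverses.
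Consequently
\[ \Psi(\sK) = P_\HH \otimes_{\mathbb{A}_\HH} \big( \Sigma \otimes_{\hat Z} \sK^{[1]} \big) \otimes_{\mathbb{A}_\G} P_\G^{-1} \]
defines an equivalence from $\mathsf{C}_\kk$ to $\epsilon_0 \CC \epsilon_0$.
It is composed of Morita equivalences, so it preserves and reflects the property of being finitely generated and projective on the right.
The formula in (1) follows from $\Sigma \otimes_{\UU_\G} \St_\G \cong \St_\HH$, and (2) follows from $\Sigma/\m\Sigma \cong \St_\HH \otimes \St_\G^*$.
\end{proof}

As in the introduction, we write $\sM(\kk) = \Psi(\sM \otimes_R \kk)$ for $\sM$ in $\Mod_R(\G)$ and a point $R \to \kk$.

\subsection{Simple modules, induced modules and Weyl modules}

\begin{Lemma} \label{lem:simples}
There are a number ring $R$ and objects $\sL_x$ of $\Mod_R(\G)$, for restricted $x \in \Wext^+$, such that $\sL_x(\kk) \cong L(x\Cdot0)$ for every point of $R$.
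Over $\Qbar$, they are the simple $\bar A$-modules.
\end{Lemma}
\begin{proof}
As $\G$ is connected, semisimple and simply connected, every simple $\bar A_{\Qbar}$-module $\sL$ has a unique equivariant structure.
For suitable $R$, these modules are defined over $R$ and reduce to the distinct simple $\bar A_\kk$-modules.
Then $\sL(\kk)$ is simple over $\G_1$, so $\sL(\kk) \cong L(x\Cdot0)$ for some restricted $x$.
We must show that $x$ is independent of the point, and we do so using the dimension polynomials of \cite[Section 6]{BMR}.

Let $\mathscr{F} = \mathscr{E}^\vee \otimes^L_A \sL$, so that $\sL(\kk) \cong R\Gamma( \mathscr{M}_0 \otimes \mathscr{F}_\kk )$.
After enlarging $R$, the class of $\mathscr{F}_\kk$ in the Grothendieck group of $\mathcal{B}$ is a fixed linear combination of classes of line bundles.
Hence there is a polynomial $f_\sL$ of degree at most $\abs{\Phi^+}$, independent of the point, with $f_\sL(\gamma) = \chi( \mathscr{F}_\kk \otimes \mathscr{O}(\gamma) )$ for $\gamma \in X$.
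Distinct simple modules have distinct classes by (L2), and therefore distinct polynomials.
The restriction of $\mathscr{M}_\lambda$ to $\mathcal{B}$ is the Frobenius pushforward of $\mathscr{O}_\mathcal{B}(\lambda+\ell\rho)$, so (L2) and Weyl's dimension formula give
\[ \dim T_0^\lambda \sL(\kk) = \ell^{\abs{\Phi^+}} f_\sL\big( (\lambda+\rho)/\ell \big) \qquad \text{for } \lambda \in \Cf \cap X . \]
On the other hand, for restricted $x$, the coefficients that express the character of $L(x\Cdot\lambda)$ in terms of the characters of the $\Delta(y\Cdot\lambda)$ are independent of $\ell$ for large $\ell$, by \cite{AJS}.
So $\dim L(x\Cdot\lambda) = \ell^{\abs{\Phi^+}} g_x( (\lambda+\rho)/\ell )$ for a fixed polynomial $g_x$ of degree at most $\abs{\Phi^+}$.
For large $\ell$, an isomorphism $\sL(\kk) \cong L(x\Cdot0)$ forces $f_\sL = g_x$, and this equation determines $\sL$ from $x$.
\end{proof}

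For $x$ restricted and $\gamma \in X^+$, we put $\sL_{t_\gamma x} = \sL_x \otimes \Delta_R(\gamma)$.
By Steinberg's theorem, we have $\sL_{t_\gamma x}(\kk) \cong L(t_\gamma x \Cdot 0)$ once $\ell$ is large compared with $\gamma$.
For induced modules and Weyl modules, one ring $R$ serves for all weights.
Let $V_\G$ be the direct sum of the induced modules over $R$ whose highest weights are the fundamental weights.

\begin{Lemma} \label{lem:standards}
After enlarging $R$, there are objects $\nabla_x$ and $\Delta_x$ of $\Mod_R(\G)$, for all $x \in \Wext^+$, such that $\nabla_x(\kk) \cong \nabla(x\Cdot0)$ and $\Delta_x(\kk) \cong \Delta(x\Cdot0)$ for every point of $R$.
Furthermore, $\bigoplus_x \nabla_x$ and $\bigoplus_x \Delta_x^*$ are finitely generated graded equivariant $S(V_\G)$-modules, with $S(V_\G)$ acting by $\bar A$-linear maps.
\end{Lemma}
\begin{proof}
Let $x$ be restricted, and let $\mathsf{Q}$ be the injective hull of $\sL_x$ in $\Mod_{\Qbar}(\G)$.
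It is a direct summand of $\Hom_{\Qbar}(\bar A,\sL_x)$ and its socle over $\bar A$ is $\G$-stable, so it is also the injective hull of $\sL_x$ over $\bar A$.
The simple $\T$-equivariant $\bar A$-modules are the $\sL_y \otimes \gamma$, for $y$ restricted and $\gamma \in X$.
Let $\mathsf{Z}_x \subseteq \mathsf{Q}$ be the largest $\T$-stable submodule whose composition factors satisfy $t_\gamma y \Cdot 0 \uparrow x \Cdot 0$ in the strong linkage order.
This condition does not depend on $\ell$.
The submodule $\mathsf{Z}_x$ is characterized by its composition factors and by the socle of $\mathsf{Q}/\mathsf{Z}_x$.
So after enlarging $R$, the modules $\mathsf{Z}_x$, $\mathsf{Q}$ and $\mathsf{Q}/\mathsf{Z}_x$ are defined and projective over $R$, and they have the same description at every point.

Fix a point and put $\mu = x\Cdot0$.
Then $\mathsf{Q}(\kk)$ is a $\G$-module whose restriction to $\G_1\T$ is the injective hull of $L(\mu)$.
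Let $M$ be its largest $\G_1\T$-submodule with all weights $\leq \mu$.
It is $\B$-stable and contains $\Psi(\mathsf{Z}_{x,\kk})$.
The module $\ind_\B^{\G_1\B}\mu$ has socle $L(\mu)$ over $\G_1\T$ and satisfies the strong linkage principle \cite[Chapter II.9]{Jantzen}, so it embeds into $\Psi(\mathsf{Z}_{x,\kk})$ over $\G_1\T$.
Conversely, a $\T$-homomorphism $M \to \kk_\mu$ that is non-zero on the socle is $\B$-equivariant, and it induces an embedding $M \to \ind_\B^{\G_1\B}\mu$ over $\G_1\B$.
Hence $\Psi(\mathsf{Z}_{x,\kk}) = M \cong \ind_\B^{\G_1\B}\mu$.
In particular, $\mathsf{Z}_x$ is $\B$-stable at every point, and so it is $\B$-stable over $R$.

For $\gamma \in X^+$, we define $\nabla_{t_\gamma x} = \ind_\B^\G( \mathsf{Z}_x \otimes \gamma )$.
The line bundles on $\mathcal{B}$ of fundamental weight are globally generated, so $\bigoplus_{\gamma \in X^+} R^i\ind_\B^\G( \mathsf{Z}_x \otimes \gamma )$ is a finitely generated $S(V_\G)$-module for every $i$.
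By generic flatness, we may assume that these finitely many non-zero modules are flat over $R$, and then they commute with base change.
Since $\Psi$ commutes with restriction, it commutes with induction, and we obtain
\[ \nabla_{t_\gamma x}(\kk) \cong \ind_{\G_1\B}^\G\big( ( \ind_\B^{\G_1\B}\mu ) \otimes \ell\gamma \big) \cong \nabla(\mu+\ell\gamma) . \]
The modules $\Delta_x^*$ are obtained by applying the same construction to right $\bar A$-modules and the equivalence $\sM \mapsto \Psi(\sM^*)^*$.
\end{proof}

\section{Integral resolutions} \label{sec:resolutions}

We fix a number ring $R$ over which Lemmas \ref{lem:simples} and \ref{lem:standards} hold for both $\G$ and $\HH$.
The letters $x$ and $z$ denote elements of $\Wext^+$ for $\G$ and $\HH$, respectively.
By a \emph{fibre} over an $R$-algebra, we mean an $\HH$-equivariant $(\bar A_\HH,\bar A_\G)$-bimodule that is finitely generated and projective over $\bar A_\G$.
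For a fibre $\sB$ over a field, we put
\[ E(\sB) = \bigoplus_{z,x} \Big( \Ext^1\big( \Delta_z , \sB \otimes_{\bar A_\G} \nabla_x \big) \oplus \Ext^1\big( \sB \otimes_{\bar A_\G} \Delta_x , \nabla_z \big) \Big) , \]
with extensions taken in the category of equivariant $\bar A_\HH$-modules.
By Proposition \ref{prop:Morita} and Lemma \ref{lem:standards},
\begin{equation} \label{eq:tiltingcriterion}
\text{a kernel } \Psi(\sK) \text{ is a tilting kernel if and only if } E( \sK / \g\sK ) = 0 .
\end{equation}
This criterion consists of infinitely many conditions, but it passes from characteristic zero to almost all primes.

\begin{Lemma} \label{lem:open}
Let $R' \supseteq R$ be a finitely generated integral domain, contained in a field $\FF$, and let $\sB$ be a fibre over $R'$ with $E(\sB_\FF)=0$.
After localizing $R'$, we have $E(\sB_\kk)=0$ for every point of $R'$.
\end{Lemma}
\begin{proof}
Consider the equivariant $\bar A_\HH$-bimodule
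\[ \sM = \bigoplus_{z,x} \Big( ( \sB \otimes_{\bar A_\G} \nabla_x ) \otimes \Delta_z^* \;\oplus\; \nabla_z \otimes \Hom_{\bar A_\G}( \sB , \Delta_x^* ) \Big) . \]
By Lemma \ref{lem:standards}, it is a finitely generated graded module over $S( V_\HH \oplus \phi^* V_\G )$.
The same is then true for the terms of its Hochschild complex and for the Hochschild cohomology groups $\mathcal{H}^j = \mathrm{HH}^j( \bar A_\HH , \sM )$.
By generic flatness and Lemma \ref{lem:spreading}, we can localize $R'$ so that $\mathcal{H}^0$ and $\mathcal{H}^1$ are flat, commute with base change and have good filtrations at every point.
Over $\FF$ and over every point, there is an exact sequence
\[ 0 \longrightarrow H^1( \HH , \mathcal{H}^0 ) \longrightarrow E(\sB) \longrightarrow (\mathcal{H}^1)^\HH \longrightarrow H^2( \HH , \mathcal{H}^0 ) , \]
whose outer terms vanish.
In each degree, the dimension of $(\mathcal{H}^1)^\HH$ is determined by the character of $\mathcal{H}^1$, and this character is the same over $\FF$ and over $\kk$.
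\end{proof}

For a finitely generated equivariant $\cA_R$-module $\sK$ and a point of $R$, we write $\sK(\kk)$ for the image under $\Psi$ of the $\g$-adic completion of $\sK \otimes_R \kk$.

\begin{Proposition} \label{prop:lifting}
Fix $z$ and $x$.
After enlarging $R$, there is an exact sequence
\[ 0 \longrightarrow \sK_n \longrightarrow \cdots \longrightarrow \sK_0 \longrightarrow \nabla_z \otimes \Delta_x^* \longrightarrow 0 \]
of $\HH$-equivariant $\cA_R$-modules such that every $\sK_j$ is finitely generated and projective over $A_\G$ and $\sK_j(\kk)$ is a tilting kernel for every point of $R$.
For $z=e$ and $x=e$, we can arrange that the induced map $\sK_0 \otimes_{A_\G} \Delta_e \to \nabla_e$ is an isomorphism.
\end{Proposition}
\begin{proof}
Write $\mathsf{Y} = \nabla_z \otimes \Delta_x^*$.
Choose a maximal ideal of $R$, and let $\oo$ be the completion of the strict henselization of $R$ at this ideal.
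It is a complete discrete valuation ring, and its residue field $\kk_0$ is a point of $R$.
By Lemma \ref{lem:resolution} and Proposition \ref{prop:Morita}, there are short exact sequences
\[ 0 \longrightarrow N_{j+1} \longrightarrow K_j \longrightarrow N_j \longrightarrow 0 \qquad \text{for } 0 \leq j \leq n \]
in $\mathsf{C}_{\kk_0}$, with $N_0 = \mathsf{Y}_{\kk_0}$ and $N_{n+1}=0$, such that the $\Psi(K_j)$ are tilting kernels.
Theorem \ref{thm:vanishing} and dimension shifting give
\begin{equation} \label{eq:rigid}
\Ext^i(K_j,K_{j'}) = 0 = \Ext^i(K_j,N_{j'}) \qquad \text{for } i>0 \text{ and all } j,j' .
\end{equation}

\emph{Step 1. Lifting to $\oo$.}
Consider the inverse limits of $\HH$-equivariant $\cA_\oo$-modules of finite length over $\oo$ on which $\g$ acts nilpotently.
They are the pseudocompact modules over the completed smash product of $\cA_\oo$ with the dual of $\oo[\HH]$.
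This algebra is flat over $\oo$, so the usual obstruction theory for modules applies (see for instance \cite{Lowen}):
\begin{enumerate}[(i)]
\item If $\Ext^2(K,K)=0$ in $\mathsf{C}_{\kk_0}$ then $K$ has an $\oo$-flat lift $\tilde K$.
\item If $\tilde K$ and $\tilde N$ are flat lifts of $K$ and $N$ and $\Ext^1(K,N)=0$ then every morphism $K \to N$ lifts, and $\Ext^1(\tilde K,\tilde N)=0$.
\end{enumerate}
Start with $\tilde N_0 = \mathsf{Y}_\oo$.
Given a flat lift $\tilde N_j$ of $N_j$, we use \eqref{eq:rigid} to lift $K_j \to N_j$ to a morphism $\tilde K_j \to \tilde N_j$.
It is surjective by Nakayama's lemma, and its kernel $\tilde N_{j+1}$ is a flat lift of $N_{j+1}$.
We arrive at $\tilde N_{n+1}=0$, so $\tilde K_\bullet$ is a resolution of $\mathsf{Y}_\oo$.

As a flat lift of a finitely generated projective module, $\tilde K_j$ is finitely generated and projective over the completion of $A_{\G,\oo}$.
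The quotients $\tilde K_j / \g^m \tilde K_j$ are free of finite rank over $\oo$, with compatible actions of the distribution algebra and of the maximal torus of $\HH$.
They are thus $\HH_\oo$-modules by \cite[II.1.20]{Jantzen}.
In particular, $\tilde K_j / \g \tilde K_j$ is a fibre over $\oo$.
Let $\FF$ be an algebraic closure of the field of fractions of $\oo$.
Extension groups between objects of $\Mod_\oo(\HH)$ are finitely generated over $\oo$, and they are computed by complexes of flat $\oo$-modules that commute with base change.
Hence \eqref{eq:tiltingcriterion} over $\kk_0$ and the universal coefficient theorem yield
\begin{equation} \label{eq:genericE}
E\big( ( \tilde K_j / \g \tilde K_j ) \otimes_\oo \FF \big) = 0 .
\end{equation}

\emph{Step 2. Euler operators.}
Let $\delta$ be the derivation of $\cA$ that multiplies a homogeneous element by its degree.
An \emph{Euler operator} on an equivariant module $N$ is an $\oo$-linear $\HH$-endomorphism $D$ with $D(av) = a D(v) + \delta(a) v$ for $a \in \cA$ and $v \in N$.
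It is the same as a splitting of the functorial extension $0 \to N \to N^\delta \to N \to 0$, where $N^\delta = N \oplus N$ with $a(v,v') = ( av , av' + \delta(a)v )$.

The modules $\nabla_z$ and $\Delta_x$ have no self-extensions over $\kk_0$, hence none over $\oo$.
So they have Euler operators $D_z$ and $D_x$ with respect to $\bar A_\HH$ and $\bar A_\G$, and $f \mapsto D_z f - f D_x$ is an Euler operator on $\mathsf{Y}_\oo = \Hom_\oo(\Delta_x,\nabla_z)$.
Suppose that $\tilde N_j$ has an Euler operator.
It defines a morphism $\tilde K_j \to \tilde K_j \times_{\tilde N_j} \tilde N_j^\delta$.
The natural map from $\tilde K_j^\delta$ to this fibre product is surjective with kernel $\tilde N_{j+1}$, and $\Ext^1( \tilde K_j , \tilde N_{j+1} ) = 0$ by \eqref{eq:rigid} and (ii).
Therefore $\tilde K_j$ has an Euler operator that is compatible with the given one, and it restricts to $\tilde N_{j+1}$.
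By induction, we obtain an Euler operator $D$ on the whole resolution.

\emph{Step 3. Removing the completion.}
Let $\oo[[\g]]$ and $\FF[[\g]]$ be the $\g$-adic completions of $S(\g)$ over $\oo$ and $\FF$.
Base change along the flat homomorphism $\oo[[\g]] \to \FF[[\g]]$ turns $\tilde K_\bullet$ into a resolution $K'_\bullet$ of $\mathsf{Y}_\FF$ with an Euler operator.
The eigenvalues of $D$ on $\g^m K'_j / \g^{m+1} K'_j$ are obtained by adding $2m$ to its eigenvalues on $K'_j / \g K'_j$.
As $\FF$ has characteristic zero, $K'_j$ is the product of the generalized eigenspaces of $D$, and these are finite-dimensional $\HH$-modules.
Their direct sum $\sK_j$ is a finitely generated equivariant $\cA_\FF$-module with completion $K'_j$.
It is graded by the eigenvalues, and it is projective over $A_\G$ because its completion is.
Taking generalized eigenspaces is exact, so $\sK_\bullet$ is a resolution of $\mathsf{Y}_\FF$.

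\emph{Step 4. Descent to a number ring.}
The resolution $\sK_\bullet \to \mathsf{Y}_\FF$ is defined over a finitely generated $R$-subalgebra $R' \subseteq \FF$.
After localizing $R'$, it is exact and its terms $\sK_j$ are projective over $A_\G$.
By \eqref{eq:genericE} and Lemma \ref{lem:open}, we may also assume that $E( (\sK_j/\g\sK_j)_\kk ) = 0$ for every point of $R'$.
By the Nullstellensatz, there is a homomorphism of $R$-algebras $R' \to \Qbar$, and its image lies in a number ring.
All modules in the sequence are flat over $R'$, so it remains exact after base change to this ring.
By \eqref{eq:tiltingcriterion}, it has the required properties.

For $z=e$ and $x=e$, we start from the Chevalley--Eilenberg resolution of the trivial module, so that $\Psi(K_0) = \epsilon_0 \hat U \epsilon_0$.
Then $K_0 \otimes_{A_\G} \Delta_e \to \nabla_e$ is an isomorphism over $\kk_0$.
It remains so over $\oo$, over $\FF$, and over a localization of $R'$.
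\end{proof}

\section{Decomposition of restriction functors and tensor products} \label{sec:main}

A fibre $\sB$ over $R$ defines, for every point of $R$, an exact functor
\[ F_\sB \colon \Rep_{\Omega\Cdot0}(\G) \longrightarrow \Rep_{\Omega\Cdot0}(\HH) , \qquad \Psi(\sM) \longmapsto \Psi\big( \sB_\kk \otimes_{\bar A_\G} \sM \big) . \]
In this section, $\lambda$ and $\nu$ denote weights in the closed fundamental alcoves of $\G$ and $\HH$, respectively.

\begin{Theorem} \label{thm:main}
There are a number ring $R$ and fibres $\sB_0,\ldots,\sB_r$ over $R$, depending only on $\phi$, such that the following statements hold for every point of $R$ and all $\lambda$ and $\nu$.
\begin{enumerate}
\item There are integers $m_i \geq 0$ with
$T_\nu^0 \circ \pr_{\Omega\Cdot\nu} \circ \phi^* \circ T_0^\lambda \cong \bigoplus_{i=0}^r F_{\sB_i}^{\oplus m_i}$.
\item The functor $\pr_{\Omega\Cdot\nu} \circ \phi^* \circ T_0^\lambda$ is a direct summand of a finite direct sum of functors $T_0^\nu \circ F_{\sB_i}$.
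\item On $\Rep_{\Omega\Cdot0}(\G)$, we have $\pr_{\Omega\Cdot0} \circ \phi^* \cong F_{\sB_0} \oplus F'$ for a functor $F'$ that annihilates the trivial module.
\end{enumerate}
\end{Theorem}
\begin{proof}
Consider the tilting $\HH$-modules
\[ T_{\nu,\lambda} = T(\nu^+)^* \otimes \phi^* T(\lambda^+) . \]
The numbers $\abs{\lambda^+}/\ell$ and $\abs{\nu^+}/\ell$ are bounded independently of $\ell$, $\lambda$ and $\nu$.
So there is an integer $a$ such that all weights of $T_{\nu,\lambda}^* \otimes T_{\nu,\lambda}$ satisfy $\abs{\eta} \leq a\ell$.
Let $c$ be the corresponding constant from Lemma \ref{lem:generation}.
Let $T$ be any of the modules $T_{\nu,\lambda}$, let $\nu'$ be a further weight in the closed fundamental alcove of $\HH$, and put
\[ K = \epsilon_{\nu'} ( T \otimes \hat U ) \epsilon_0 \qquad \text{and} \qquad Y = \epsilon_{\nu'} ( T \otimes \OO_{\leq c\ell} ) \epsilon_0 . \]
By \eqref{eq:PeterWeyl}, the object $Y$ has a filtration with quotients $Y\big( \pr_{\Omega\Cdot\nu'}( T \otimes \phi^*\nabla(x\Cdot0) ) , \Delta(x\Cdot0) \big)$, where $\abs{x\Cdot0} \leq c\ell$.
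Refining it, we obtain a filtration with quotients
\begin{equation} \label{eq:layers}
Y\big( \nabla(z\Cdot\nu') , \Delta(x\Cdot0) \big) \cong T_0^{\nu'} \, Y\big( \nabla(z\Cdot0) , \Delta(x\Cdot0) \big) ,
\end{equation}
where $\abs{x\Cdot0}/\ell$ and $\abs{z\Cdot\nu'}/\ell$ are bounded by constants that depend only on $\phi$.
Since the alcoves are dilated by $\ell$, the pairs $(z,x)$ that occur lie in a finite set $\Gamma$ that depends only on $\phi$.
We include $(e,e)$ in $\Gamma$.

Choose $R$ so that Proposition \ref{prop:lifting} holds for all $(z,x) \in \Gamma$, and write $\sK^{z,x}$ for the term $\sK_0$ of the resolution.
After enlarging $R$, every fibre $\sK^{z,x} / \g\sK^{z,x}$ is a direct sum of fibres that are indecomposable at all points.
Let $\sB_0,\ldots,\sB_r$ be the fibres that arise in this way.
By the last assertion of Proposition \ref{prop:lifting}, exactly one summand in the decomposition of $\sK^{e,e} / \g\sK^{e,e}$ has a non-zero tensor product with $\Delta_e$, and we call it $\sB_0$.

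Now fix a point of $R$.
We claim that
\begin{equation} \label{eq:claim}
K \text{ is a direct summand of a finite direct sum of kernels } T_0^{\nu'} \sK^{z,x}(\kk) \text{ with } (z,x) \in \Gamma .
\end{equation}
Call a morphism $K' \to N$ in $\CC$ an \emph{approximation} if $K'$ is a tilting kernel and every morphism from a tilting kernel to $N$ factors through it.
The resolution in Proposition \ref{prop:lifting} stays exact under base change to $\kk$, completion and translation.
By Theorem \ref{thm:vanishing} and dimension shifting, it gives an approximation of the object \eqref{eq:layers} with source $T_0^{\nu'} \sK^{z,x}(\kk)$.
Next suppose that $0 \to Y_1 \to Y_2 \to Y_3 \to 0$ is exact, that $Y_1$ is filtered by objects of the form \eqref{eq:layers}, and that $K_1 \to Y_1$ and $K_3 \to Y_3$ are approximations.
By Lemma \ref{lem:resolution}(1), the second of these lifts to $Y_2$, and the resulting morphism $K_1 \oplus K_3 \to Y_2$ is an approximation.
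By induction, $Y$ has an approximation $K' \to Y$ whose source is a direct sum as in \eqref{eq:claim}.

Lift a basis of the finite-dimensional space $\Hom_\CC(K,Y)$ to $K'$.
This gives a morphism $f \colon K \to (K')^{\oplus m}$ through which all morphisms $K \to Y$ factor.
Every morphism $K \to T \otimes \OO_{\leq c\ell}$ takes values in $Y$.
Hence $f$ is a split monomorphism by Proposition \ref{prop:splitting}, and \eqref{eq:claim} is proved.

The functor $T_0^\lambda$ is given by the $\G$-equivariant direct summand $\epsilon_\lambda ( T(\lambda^+) \otimes \hat U ) \epsilon_0$ of $T(\lambda^+) \otimes \hat U$, where $\epsilon_\lambda$ acts through \eqref{eq:leftaction} for the identity homomorphism of $\G$.
Thus the functor in (2) is given by a direct summand of $K$, for $T = T_{0,\lambda}$ and $\nu'=\nu$, and (2) follows from \eqref{eq:claim} and \eqref{eq:translatekernel}.
Likewise, the functor in (1) is given by a direct summand $K''$ of $K$, for $T = T_{\nu,\lambda}$ and $\nu'=0$.
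By \eqref{eq:claim} and the Krull--Schmidt theorem, the finite-dimensional object $K'' / \m K''$ is a direct sum of copies of the indecomposable objects $\Psi(\sB_{i,\kk})$.
This proves (1).

For (3), put $K_1 = \epsilon_0 \hat U \epsilon_0$ and $K_2 = \sK^{e,e}(\kk)$.
Both begin a finite resolution of $Y(\kk,\kk)$ by tilting kernels, so both are approximations, and there are morphisms $K_1 \to K_2 \to K_1$ over $Y(\kk,\kk)$.
They induce isomorphisms between the one-dimensional modules $F_{K_1}(\kk)$ and $F_{K_2}(\kk)$.
In a Krull--Schmidt decomposition of $K_1 / \m K_1$, exactly one summand $B$ satisfies $B \otimes_U \kk \neq 0$.
The composition of the induced morphisms $B \to \Psi(\sB_{0,\kk}) \to B$ is non-zero on the line $B \otimes_U \kk$.
It is therefore not nilpotent, so it is invertible, and $B \cong \Psi(\sB_{0,\kk})$.
\end{proof}

\begin{Corollary} \label{cor:modules}
Let $\sM$ be an object of $\Mod_R(\G)$.
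After enlarging $R$, there are objects $\sN_1,\ldots,\sN_s$ of $\Mod_R(\HH)$ such that for every point and all $\lambda$ and $\nu$, every indecomposable direct summand of $\pr_{\Omega\Cdot\nu} \, \phi^* \, T_0^\lambda \sM(\kk)$ is a direct summand of some $T_0^\nu \sN_j(\kk)$.
It is isomorphic to $T_0^\nu \sN_j(\kk)$ if $\nu$ is $\ell$-regular, and its composition length is at most the rank of $\sN_j$ over $R$.
\end{Corollary}
\begin{proof}
Enlarge $R$ so that the objects $\sB_i \otimes_{\bar A_\G} \sM$ decompose into objects $\sN_j$ that are indecomposable at every point.
The first claim follows from Theorem \ref{thm:main}(2) and the Krull--Schmidt theorem.
The others hold because $T_0^\nu$ is an equivalence for $\ell$-regular $\nu$ and never increases the composition length.
\end{proof}

For the rest of this section, $\G$ is simple, and we apply our results to the diagonal homomorphism $\G \to \G \times \G$.
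For the group $\G \times \G$, we use the bundle $\mathscr{E} \boxtimes \mathscr{E}$.
Then its algebra is $\bar A \otimes \bar A$, and both $\Psi$ and the translation functors are compatible with external tensor products.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A} is Theorem \ref{thm:main}(1), with $M \star_i N = F_{\sB_i}( M \boxtimes N )$.
Every restricted weight lies in the upper closure of an alcove $x \Cdot \Cf$ with $x$ restricted, so every restricted simple module has the form $T_0^\lambda \sL_x(\kk)$.
Thus Theorem \ref{thm:B} is Corollary \ref{cor:modules}, applied to the direct sum of the objects $\sL_x \boxtimes \sL_y$ for restricted $x$ and $y$.
\end{proof}

Recall from \cite{GruberLinkage} that a tilting module is \emph{negligible} if it has no summand $T(\lambda)$ with $\lambda \in \Cf$, and that a $\G$-module is \emph{singular} if its minimal tilting complex consists of negligible modules.
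The minimal complex is a direct summand of every bounded tilting complex that represents the module, so it suffices to find one such complex with negligible terms.

\begin{Lemma} \label{lem:singular}
Let $\sN$ be an object of $\Mod_R(\G)$.
After enlarging $R$, the multiplicity of $T(x\Cdot0)$ in the $i$-th term of the minimal tilting complex of $\sN(\kk)$ is independent of the point, for all $x \in \Wext^+$ and $i \in \Z$.
\end{Lemma}
\begin{proof}
For two given objects and a given $j$, the $j$-th equivariant extension group is the space of $\G$-invariants in the $j$-th extension group over $\bar A$, both over $\Qbar$ and at points of large characteristic.
So its dimension is the same in the two cases, as in the proof of Lemma \ref{lem:open}.
It follows that over $\Qbar$, the objects $\Delta_x$, $\nabla_x$ and $\sL_x$ make $\Mod_{\Qbar}(\G)$ a highest weight category, since each of the conditions on heads, socles, composition factors and $\Ext^j(\Delta_x,\nabla_y)$ for $j \leq 2$ can be checked at a point of large characteristic.
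Thus $\sN_{\Qbar}$ has a minimal tilting complex.

After enlarging $R$, this complex and its isomorphism with $\sN$ in the derived category are defined over $R$, together with the $\Delta$-filtrations and $\nabla$-filtrations of the indecomposable summands of its terms.
We may assume that these summands stay indecomposable at every point.
The components of the differential between isomorphic summands are nilpotent and stay nilpotent.
Hence the complex reduces to the minimal tilting complex of $\sN(\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:main}(3), we have $\pr_{\Omega\Cdot0}( M \otimes N ) \cong ( M \star_0 N ) \oplus F'(M,N)$, where $F'$ is exact in both variables and $F'(\kk,\kk)=0$.
Every indecomposable tilting module in $\Rep_0(\G)$ other than $\kk$ is negligible, and the negligible tilting modules form a tensor ideal.
So $F'(T,T')$ is a negligible tilting module for all tilting modules $T$ and $T'$ in $\Rep_0(\G)$.
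Applying $F'$ to tilting complexes, we see that $F'(M,N)$ is singular for all $M$ and $N$ in $\Rep_0(\G)$.
As $(M \otimes N)_\reg$ lies in $\Rep_0(\G)$ by \cite[Lemma 3.12]{GruberLinkage}, we conclude that
\begin{equation} \label{eq:regularpart}
( M \otimes N )_\reg \cong ( M \star_0 N )_\reg .
\end{equation}
Now enlarge $R$ so that $\sL_x$ and $\sL_y$ reduce to $L(x\Cdot0)$ and $L(y\Cdot0)$, and so that $\sL_x \star_0 \sL_y$ is a direct sum of objects that are indecomposable at every point.
By Lemma \ref{lem:singular}, we may assume that each of these objects is singular either at all points or at none.
Let $\sN_{x,y}$ be the sum of those of the second kind.
Then $\big( L(x\Cdot0) \otimes L(y\Cdot0) \big)_\reg \cong \sN_{x,y}(\kk)$ by \eqref{eq:regularpart}, and the theorem follows from \eqref{eq:Gruber}, which is \cite[Theorem 3.14]{GruberLinkage}.
The same proof applies to the objects $\Delta_x$ and $\nabla_x$.
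\end{proof}

The generic direct summands of \cite{GruberGeneric} are singled out among the regular summands by their good filtration dimension or Weyl filtration dimension.
These invariants can be read off from the minimal tilting complex.
By Lemma \ref{lem:singular}, every generic direct summand is therefore the reduction of a fixed object of $\Mod_R(\G)$, for a suitable number ring $R$.

\section{Examples} \label{sec:examples}

Let $\G$ be of type $\mathrm{A}_2$, and let $s_0$ be the affine simple reflection.
By Section 7 of \cite{GruberLinkage}, which builds on \cite{BDM2}, we have
\[ \sN_{s_0,s_0}(\kk) \cong M(0) \oplus L(0) , \]
where $M(0)$ is an indecomposable module of length $5$ with head and socle $L(s_0\Cdot0)$.
Take $\lambda=\mu=\nu=a\rho$ with $\ell>4a+2$.
Then $c_{\lambda,\mu}^\nu$ is the corresponding Littlewood--Richardson coefficient, which equals $a+1$.
So the component of $L(s_0\Cdot\lambda) \otimes L(s_0\Cdot\mu)$ in the linkage class of $\nu$ has length at least $6(a+1)$, although both factors are restricted.
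This shows that the bound in Theorem \ref{thm:B} cannot be obtained by bounding block components, and that the integers $m_i$ in Theorem \ref{thm:A} are unbounded.
The explicit list in \cite{BDM2} consists of tilting modules with highest weights in finitely many facets and of the translates of $L(s_0\Cdot0)$ and $M(0)$, in agreement with Theorem \ref{thm:B}.

Next let $\phi$ be any homomorphism as in Section \ref{sec:preliminaries}, and apply Corollary \ref{cor:modules} to the direct sum of the objects $\sL_x$ with $x$ restricted.
We find a constant, depending only on $\phi$, that bounds the composition length of every indecomposable direct summand of $\phi^* L(\mu)$, for all $\ell$ not dividing $n_0$ and all $\ell$-restricted weights $\mu$.
(The finitely many primes that are inverted in $R$ contribute only finitely many weights.)
This applies to the embeddings $\mathrm{Sp}_{2n} \to \SL_{2n}$ and $\mathrm{F}_4 \to \mathrm{E}_6$, to the tensor product homomorphism $\SL_m \times \SL_n \to \SL_{mn}$, and to derived subgroups of Levi subgroups.
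For the diagonal homomorphism $\G \to \G^n$, it extends Theorem \ref{thm:B} to tensor products of $n$ restricted simple modules, with a list that depends only on $\Phi$ and $n$.

\end{document}
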